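\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Optimal Insurance with Hidden Risks and Hidden Risk Attitudes:\\ A Deductible and a Limit Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study insurance markets in which the consumer privately knows both her risk and her risk attitude, and the insurer may offer any no-sabotage indemnity. We show that, for every joint distribution of the two characteristics, optimal menus consist of single layers: full coverage above a deductible, up to a limit. The result covers expected utility with constant absolute or relative risk aversion, and Dual Utility with power, proportional-odds or exponential distortions. It requires no monotone virtual value and no restriction on correlation. It follows from a dominance theorem: under a convexity condition on preferences, any contract can be replaced by a layer that its buyer likes equally, that no other type likes better, and that costs the insurer less. For smooth ordered families of expected utilities, the weak form of the condition is also necessary for such a replacement. The same contract shape arises with friction costs, in oligopoly, and in every incentive-efficient menu. Under Dual Utility with continuous losses, the monopolist's optimal menu is unique. We also show that every layer is optimal in some market, that no finite menu is optimal when types have a continuous positive density on a rectangle, and that the consumer with the lowest uninsured certainty equivalent need not be fully insured.
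\end{abstract}

\section{Introduction}

Arrow (1963) showed that a deductible is the cheapest way to give a risk-averse consumer a prescribed level of expected utility. Actual policies usually have a coverage limit as well. A limit withholds payment where the consumer values it most, so explanations have appealed to further frictions, such as regulation (Raviv, 1979), limited liability (Huberman et al., 1983), or private information about the size of losses (Young and Browne, 1997).

The theory of screening in insurance begins with Rothschild and Stiglitz (1976) and Stiglitz (1977), where the hidden variable is the probability of a loss of fixed size. Chade and Schlee (2012) treat general distributions of that probability. Stiglitz already observed that hidden risk aversion also matters to a monopolist, and Cohen and Einav (2007) find large unobserved heterogeneity in both dimensions. For two types that differ in both, Landsberger and Meilijson (1999) prove that optimal menus preserve the order of certainty equivalents and fully insure the type whose certainty equivalent is lower.

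With a continuum of types and random losses, the shape of optimal indemnities has been derived one dimension at a time. Gershkov et al.\ (2023) consider a hidden loss distribution under the Dual Utility of Yaari (1987). They obtain layered contracts when a virtual value is monotone, and they give conditions for menus of deductibles and for menus of limits. Ghossoub, Li and Shi (2025), building on Boonen and Zhang (2021), obtain layered contracts when only the distortion function is hidden, again with a monotone virtual value. They leave open the market in which both are hidden, and ask whether separation remains more profitable than pooling and whether the conclusions of Landsberger and Meilijson survive. They also raise the case of competing insurers with different beliefs.

Later work keeps either the type or the contract space small. Andraos and Ghossoub (2026) characterize implementability on arbitrary type spaces, but their results on particular contracts let one scalar move both risk and attitude. Han and Li (2026) treat the two sources of private information separately. Cheung et al.\ (2026) allow multidimensional types with Value-at-Risk preferences, and optimize within the stop-loss, quota-share and change-loss classes. Chade et al.\ (2022) and Farinha Luz et al.\ (2023) allow multidimensional types and take a one-dimensional family of coverage levels as given.

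In this paper we determine the shape of optimal contracts when risk and risk attitude are both hidden, their joint distribution is arbitrary, and all no-sabotage indemnities are available. Almost every consumer receives a single layer (Theorem \ref{thm:main}). This holds in the expected-utility model of Stiglitz with random severity and CARA or CRRA preferences. It also holds for the standard distortion families of Example \ref{ex:families}, one of which allows the severity distribution to be hidden too.

The argument does not require knowing which incentive constraints bind. Given a contract and its buyer, we construct a layer at the same premium that leaves the buyer indifferent, is no more attractive to \emph{any} other type, and has a lower expected indemnity (Theorem \ref{thm:dom}). Neither the prior nor the market structure enters this construction. The conclusion therefore extends to friction costs, to oligopoly with heterogeneous beliefs, and to incentive-efficient menus.

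The two features of a layer have different roles. If only the accident probability is hidden, Arrow's argument gives pure deductibles under expected utility. If only the attitude is hidden, we obtain pure limits. If both are hidden, every combination of a deductible and a limit is optimal in some market. For Dual Utility we also answer the two questions above. Pooling, and indeed every finite menu, is strictly suboptimal when types have a continuous positive density on a rectangle. Both conclusions of Landsberger and Meilijson can fail, although efficiency at the top survives if consumers are ranked by their equilibrium certainty equivalents.

Our tools are the cut criterion of Karlin and Novikoff (1963) and the moment matching of the theory of Chebyshev systems (Karlin and Studden, 1966). Cut arguments have been used to derive layers under symmetric information, notably by Chi and Tan (2013). Improving allocations while holding indirect utilities fixed is also familiar, and is used by Cheung et al.\ (2026). What is new here is that matching two suitably chosen moments preserves all incentive constraints of a multidimensional market at once.

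Section \ref{sec:model} describes the market, and Section \ref{sec:dom} gives the reduction to layers. Section \ref{sec:opt} studies the monopolist's optimal menu. Section \ref{sec:comp} adds costs and competition, Section \ref{sec:po} treats efficiency, and Section \ref{sec:conc} concludes. The proofs are in the Appendix.

\section{The Insurance Market}\label{sec:model}

\subsection{Setup}

The consumer's type $t$ belongs to a compact metric space $T$. An accident has a rank $s\in(0,1)$ and causes the loss $\ell(s)$, where $\ell:(0,1)\to[0,\Lb]$ is known and non-decreasing. For type $t$, the rank has density $h_t>0$, of total mass $r_t\le 1$. With probability $1-r_t$ there is no loss. We write $L_t$ for the resulting loss and set $S_t(s):=\int_s^1h_t$. In the leading case $h_t\equiv r$, so that $r$ is the accident probability and $\ell$ is the quantile function of the severity. We say that \emph{severity is continuous} if $\ell$ is a homeomorphism onto $(0,\Lb)$.

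Indemnities satisfy the no-sabotage condition. That is, they belong to
\[
\cI:=\big\{I:[0,\Lb]\to[0,\Lb]\ :\ I(0)=0,\ \ 0\le I(l')-I(l)\le l'-l\ \text{ for } l\le l'\big\},
\]
which is compact in the supremum norm. A contract is a pair $(I,p)\in\cC:=\cI\times[0,\Lb]$. Its retention is $R(l):=l-I(l)$, and the consumer's \emph{outlay} is $Y(l):=p+R(l)$. Full insurance is $I=\id$.

\begin{definition}
A \emph{layer} is an indemnity that coincides at $\ell(s)$, for almost every $s$, with
\[
J_{d,c}(l):=\min\{(l-d)_+,\,c\}
\]
for some deductible $d\in[0,\Lb]$ and limit $c\in[0,\Lb]$. It is a \emph{pure deductible} if one can take $c=\Lb$, and a \emph{pure limit} if one can take $d=0$.
\end{definition}

Type $t$ has rank-dependent preferences, with a utility function $u_t$ and a distortion function $g_t$. We work with $\varphi_t(z):=1-g_t(1-z)$, the weight attached to the worst outcomes of probability $z$. The function $u_t$ is concave and $C^1$ on $[-2\Lb,0]$, with $u_t'>0$. The function $\varphi_t$ is a homeomorphism of $[0,1]$ that is $C^1$ on $(0,1)$, with $\varphi_t'>0$ and $\varphi_t(z)\ge z$. Expected utility (EU) is the case $\varphi_t=\id$, and Dual Utility (DU) is the case $u_t=\id$.

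On $\Omega:=(0,1)\times(0,2\Lb)$, define
\[
k_t(s,y):=u_t'(-y)\,\varphi_t'(S_t(s))\,h_t(s),\qquad B(Y):=\{(s,y)\in\Omega: y\le Y(\ell(s))\}.
\]
Thus $k_t(s,y)$ is the disutility of paying the $y$-th dollar in state $s$. The consumer's utility and the risk-neutral insurer's profit are
\begin{align}
U_t(I,p)&=\big(1-\varphi_t(r_t)\big)u_t(-p)+\varphi_t(r_t)u_t(0)-\int_{B(Y)}k_t\,ds\,dy,\label{eq:U}\\
\pi_t(I,p)&=p-\E[I(L_t)]=(1-r_t)p-\E[L_t]+\int_{B(Y)}h_t\,ds\,dy.\label{eq:pi}
\end{align}
We assume that both are continuous on $T\times\cC$.

\subsection{Hidden Risks and Hidden Risk Attitudes}

The insurer observes none of $h_t$, $u_t$ and $\varphi_t$. The following condition on the family of types is maintained unless we state otherwise.

\begin{assumption}\label{ass}
For each $t\in T$ there is a function $\xi_t:\Omega\to\mathbb R$ that is non-decreasing in each argument, has Lebesgue-null level sets, makes $\xi_tk_t$ integrable, and satisfies:
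\begin{enumerate}
\item $k_{t'}/k_t$ is a convex function of $\xi_t$, for every $t'\in T$;
\item $h_t/k_t$ is a strictly convex function of $\xi_t$.
\end{enumerate}
\end{assumption}

The index $\xi_t$ measures how bad an outcome is. The assumption says that, relative to type $t$, other consumers and the insurer never single out intermediate outcomes for extra weight.

\begin{example}\label{ex:families}
Let $h_t\equiv r$, except in the power model, where $S_t(s)=r(1-s)^\sigma$ with $\sigma>0$. CARA and CRRA preferences have $u'(-y)=e^{\theta y}$ and $u'(-y)=(w-y)^{-\theta}$, with $\theta>0$ and $w>2\Lb$. The power, proportional-odds and exponential distortions are
\[
\varphi(z)=z^\gamma\quad(0<\gamma<1),\qquad \varphi(z)=\frac{(1+\theta)z}{1+\theta z},\qquad \varphi(z)=\frac{1-e^{-\theta z}}{1-e^{-\theta}}\quad(\theta>0).
\]
Put $\kappa:=\theta r$. The table gives the two ratios in Assumption \ref{ass}, up to positive constants. It verifies the assumption for any compact set of parameters.
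\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\toprule
Model & Hidden & $\xi=\xi_t$ & $k_{t'}/k_t$ & $h_t/k_t$\\
\midrule
EU, CARA & $r,\theta$ & $y$ & $e^{(\theta'-\theta)\xi}$ & $e^{-\theta\xi}$\\
EU, CRRA & $r,\theta$ & $-\log(w-y)$ & $e^{(\theta'-\theta)\xi}$ & $e^{-\theta\xi}$\\
EU, CRRA & $r,w$ & $1/(w-y)$ & $(1+(w'-w)\xi)^{-\theta}$ & $\xi^{-\theta}$\\
DU, power & $r,\sigma,\gamma$ & $-\log(1-s)$ & $e^{(\sigma\gamma-\sigma'\gamma')\xi}$ & $e^{-\sigma(1-\gamma)\xi}$\\
DU, proportional odds & $r,\theta$ & $-\frac{1-s}{1+\kappa(1-s)}$ & $(1-(\kappa'-\kappa)\xi)^{-2}$ & $(1+\kappa\xi)^{-2}$\\
DU, exponential & $r,\theta$ & $s$ & $e^{(\kappa'-\kappa)\xi}$ & $e^{-\kappa\xi}$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\begin{remark}\label{rem:weak}
If $h_t/k_t$ is merely convex in $\xi_t$, the proofs of Theorem \ref{thm:dom} and Corollary \ref{cor:menu} go through with weak inequalities, so that \emph{some} optimal menu consists of layers. This covers the quadratic distortions $\varphi(z)=z+\theta z(1-z)$ with $0<\theta\le1$ and hidden $(r,\theta)$, for which both ratios are affine in $\xi_t=-1/k_t$. The quadratic, proportional-odds and exponential families are the three that Ghossoub, Li and Shi (2025) give as examples of their regularity conditions.
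\end{remark}

\begin{remark}
The assumption does not depend on these functional forms. Suppose that $k_t=b_tK(\kappa_t,x)$, where $x$ is either $s$ or $y$. Let $K>0$ be smooth and totally positive of order three, with $\partial_\kappa\log K$ strictly increasing in $x$. For small $\varepsilon>0$, the $3\times3$ minor with rows $\kappa,\kappa+\varepsilon,\kappa'$ is non-negative whichever side of $\kappa$ the point $\kappa'$ lies on. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives condition 1, with $\xi_t=\partial_\kappa\log K(\kappa_t,\cdot)$. The weak form of condition 2 follows in the same way if $h_t$ is proportional to a member of the family.
\end{remark}

\subsection{Problem Formulation}

A menu is a Borel map $t\mapsto(I_t,p_t)\in\cC$. It is individually rational (IR) if $U_t(I_t,p_t)\ge U_t(0,0)$ for all $t$. It is incentive compatible (IC) if $U_t(I_t,p_t)\ge U_t(I_{t'},p_{t'})$ for all $t,t'$. The prior $\mu$ is an arbitrary Borel probability measure on $T$.

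\begin{problem}\label{prob}
Maximize $\int_T\pi_t(I_t,p_t)\,\mu(dt)$ over all IR and IC menus.
\end{problem}

\section{Reduction of IR and IC Menus to Layers}\label{sec:dom}

The rest of the paper rests on the following comparison.

\begin{theorem}\label{thm:dom}
For every $t\in T$ and every $(I,p)\in\cC$, there is a layer $J$ such that:
\begin{enumerate}
\item $U_t(J,p)=U_t(I,p)$;
\item $U_{t'}(J,p)\le U_{t'}(I,p)$ for every $t'\in T$;
\item $\E[J(L_t)]\le\E[I(L_t)]$, with strict inequality unless $I$ is a layer.
\end{enumerate}
\end{theorem}

Compared with $I$, the layer pays less on small losses, more on intermediate ones, and less on large ones. It has two free parameters. One is used to keep the buyer indifferent. The other is used to keep her indifferent when her weights are tilted by $\xi_t$. Convexity then signs the effect on all other types and on the insurer. In particular, the limit allows the insurer to move toward a deductible without attracting more risk-averse consumers.

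\begin{corollary}\label{cor:menu}
For every IC menu $(I_t,p_t)_{t\in T}$, there is an IC menu of layers $(J_t,p_t)_{t\in T}$ with the same premia and the same utility for every type. It satisfies $\E[J_t(L_t)]\le\E[I_t(L_t)]$ for every $t$, with strict inequality whenever $I_t$ is not a layer. It is IR if the original menu is.
\end{corollary}

Under expected utility, the convexity condition is exactly what this reduction requires.

\begin{theorem}\label{thm:nec}
Drop Assumption \ref{ass}. Let $T$ be a non-degenerate rectangle of types $(r,\theta)$, with $h_t\equiv r$ and expected utility $u_\theta$. Suppose that $a_\theta(y):=u_\theta'(-y)$ is $C^1$ in $(\theta,y)$, and that $\xi_\theta(y):=\partial_\theta\log a_\theta(y)$ is strictly increasing in $y$. The following are equivalent:
\begin{enumerate}
\item For all $\theta,\theta'$, both $a_{\theta'}/a_\theta$ and $1/a_\theta$ are convex functions of $\xi_\theta$.
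\item For every $\ell$ and every IC menu, some IC menu of layers gives every type the same utility and earns at least the same profit from every type.
\end{enumerate}
\end{theorem}

\section{Solution and Properties of the Optimal Menu}\label{sec:opt}

\subsection{Optimal Contracts with One Source of Hidden Information}

We begin with two benchmarks. A commonly known loss distribution can always be represented with $h_t\equiv1$, by letting $\ell$ vanish on the ranks that correspond to no loss.

\begin{proposition}\label{prop:one}
Let $\mu$ be arbitrary, and consider any optimal menu.
\begin{enumerate}
\item If all ratios $k_{t'}/k_t$ are constant and $h_t/k_t$ is a strictly decreasing function of $\xi_t$, then almost every type receives a pure deductible.
\item If $h_t\equiv1$ for all $t$, then the outlay of almost every type is almost surely that of a pure-limit contract.
\end{enumerate}
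\end{proposition}

The first part is Arrow's argument. It applies to the EU models and the power model of Example \ref{ex:families} when $r$ alone is hidden. The second part applies to every row of the table when the loss distribution is known. Ghossoub, Li and Shi (2025) derive limits for proportional-odds distortions under a monotone hazard rate. That hypothesis is therefore not needed.

\subsection{Optimal Contracts with Hidden Risks and Hidden Risk Attitudes}

Our main result allows both sources at once.

\begin{theorem}\label{thm:main}
For every prior $\mu$, Problem \ref{prob} has a solution, and every solution assigns a layer to $\mu$-almost every type. Under Dual Utility with continuous severity, the solution is unique up to a $\mu$-null set.
\end{theorem}

Hence a menu that is optimal among contracts described by a deductible, a limit and a premium is optimal among all no-sabotage contracts. A menu that sells, say, proportional coinsurance of a continuous loss to a positive mass of consumers is never optimal.

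The class of layers cannot be narrowed. We call the \emph{power market} the DU model with power distortions, $\sigma=1$, continuous severity, and types $(r,\gamma)\in(0,1)^2$.

\begin{proposition}\label{prop:sharp}
Let $0<d<d+c<\Lb$. In the power market, there is a two-point prior $\mu_0$ whose optimal menu assigns $J_{d,c}$ to one of the two types. On any compact $T$ containing these types, and for every prior sufficiently close to $\mu_0$ in the weak topology, the optimal menu sells layers with both a positive deductible and a binding limit to a positive mass of consumers.
\end{proposition}

\subsection{Properties of Optimal Menus}

We first compare separation with pooling.

\begin{theorem}\label{thm:sep}
Consider any of the three DU models in Example \ref{ex:families}, with continuous severity. In the power model, set $\sigma=1$ and $\theta=1-\gamma$. Let $T$ be a non-degenerate rectangle of types $(r,\theta)$ with $r<1$, and let $\mu$ have a continuous positive density on $T$. Then every finite menu, and in particular every pooling contract, earns strictly less than the optimal menu.
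\end{theorem}

We next turn to efficiency at the top. Given a menu, define the certainty-equivalent outlay $e(t)$ by $u_t(-e(t))=U_t(I_t,p_t)$. The risk premium of the retained risk,
\[
\rho(t):=e(t)-p_t-\E[R_t(L_t)]\ge0,
\]
is the surplus lost through partial insurance. Let $W(t)$ be the certainty-equivalent outlay without insurance. A larger outlay means a lower certainty equivalent of wealth.

\begin{proposition}\label{prop:top}
\leavevmode
\begin{enumerate}
\item Consider an optimal menu, and let $e^*$ be the essential supremum of $e$ under $\mu$. Then $\E_\mu[\rho\mid e>e^*-\varepsilon]\le\varepsilon$ for every $\varepsilon>0$.
\item There is a power market, with a continuous positive density of types, in which $W$ has a unique maximizer $t_3$ and the optimal menu has the following properties. All types near $t_3$ have $R_t(\Lb)$ bounded away from zero, and $e(t_3)<e(t_2)$ for some other type $t_2$.
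\end{enumerate}
\end{proposition}

Distortions thus vanish for the consumers who are worst off \emph{after} trade. With two types, Landsberger and Meilijson (1999) show that the consumer who is worst off after trade is also worst off before it. The second part shows that this identification fails with a continuum of dual-utility types, and that the type who is worst off before trade need not be fully insured.

\subsection{Richer Risk Attitudes}

When attitudes have more parameters, a similar argument bounds the number of layers. An \emph{$n$-layer} is an indemnity with slope one on at most $n$ intervals and slope zero elsewhere.

\begin{theorem}\label{thm:n}
Drop Assumption \ref{ass}. Let severity be continuous and $h_t\equiv r_t$. Suppose that
\[
k_t=\int_{[0,\infty)}e^{\kappa\xi}\,\nu_t(d\kappa)\qquad\text{for all }t\in T,
\]
with positive measures $\nu_t$, where either $\xi=y$ for all types or $\xi=s$ for all types. If $\nu_t$ is supported on $n$ points, then for every contract $(I,p)$ some $n$-layer $J$ satisfies conclusions 1 and 2 of Theorem \ref{thm:dom}, together with $\E[J(L_t)]\le\E[I(L_t)]$.
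\end{theorem}

The case $\xi=y$ covers EU consumers with completely monotone marginal utilities. The case $\xi=s$ covers DU consumers with completely monotone $\varphi_t'$. The bound depends only on the buyer's own preferences, however varied the rest of the population is.

\section{Friction Costs and Competition}\label{sec:comp}

Suppose that serving a consumer costs $\Gamma(\E[I(L_t)])$, where $\Gamma$ is strictly increasing. This includes proportional loadings and a fixed cost of providing coverage.

Suppose also that $N\ge1$ insurers simultaneously post IR and IC menus. Let $\mathbf U$ be the list of the $N$ utility profiles that these menus induce on $T$. Insurer $j$ serves a share $\lambda_j(t;\mathbf U)\in[0,1]$ of type $t$, where $\lambda_j$ is Borel in $t$ and otherwise arbitrary. This allows for brand loyalty, search frictions and Bertrand competition. Insurer $j$ has its own belief $\mu_j$ and its own cost function $\Gamma_j$, and it maximizes
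\[
\int_T\lambda_j(t;\mathbf U)\Big(p^j_t-\Gamma_j\big(\E[I^j_t(L_t)]\big)\Big)\,\mu_j(dt).
\]

\begin{corollary}\label{cor:comp}
In every pure-strategy Nash equilibrium, insurer $j$ sells a layer to almost every type under the measure $\lambda_j(t;\mathbf U)\mu_j(dt)$. Moreover, every equilibrium of the game restricted to menus of layers is an equilibrium of the unrestricted game.
\end{corollary}

The corollary does not assert that an equilibrium exists. It shows that market power, costs and disagreement about the population do not affect the shape of equilibrium contracts.

\section{Pareto-Optimal Menus of Contracts}\label{sec:po}

An IR and IC menu is \emph{incentive efficient} if no other such menu is at least as good for every type and for the insurer, and strictly better for the insurer or for a set of types of positive measure.

\begin{corollary}\label{cor:po}
Every incentive-efficient menu assigns a layer to $\mu$-almost every type.
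\end{corollary}

A regulator who allows only layers, with a free choice of deductibles, limits and premia, therefore gives up no point of the incentive-efficient frontier.

\section{Conclusion}\label{sec:conc}

Under standard preferences, a deductible and a limit are all that an insurer needs in order to screen both risk and risk attitude. This holds for every distribution of types and for a wide range of market structures.

We have not obtained a closed form for the premium schedule or for the assignment of layers to types. After our reduction, these solve a screening problem with two-dimensional contracts. Assumption \ref{ass} is also a real restriction. For example, it generally fails when severity is hidden under expected utility, and the shape of optimal contracts with multidimensional types in that case remains open.

\appendix
\section{Appendix}

Fix $t\in T$ and write $\xi=\xi_t$. For a continuous non-decreasing function $Y:[0,\Lb]\to[0,2\Lb]$, set
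\[
M_0(Y):=\int_{B(Y)}k_t,\qquad M_1(Y):=\int_{B(Y)}\xi\,k_t .
\]
Both are continuous in the supremum norm, and $M_0$ is non-decreasing in $Y$. Given two such functions $Y$ and $\widetilde Y$, put
\[
D:=\widetilde Y-Y,\qquad \Delta:=\big(\mathbf 1_{B(\widetilde Y)}-\mathbf 1_{B(Y)}\big)\,k_t\,ds\,dy .
\]
Since $k_t>0$, we have $\Delta=0$ if and only if $D(\ell(s))=0$ for almost every $s$.

We use the following ordering property. Let $(s,y)$ and $(s',y')$ lie in the symmetric difference of $B(Y)$ and $B(\widetilde Y)$, with $\ell(s)<\ell(s')$ and $D(\ell(s))D(\ell(s'))<0$. Then $s<s'$, and $D(l_0)=0$ for some $l_0$ between the two losses. Both outlays are non-decreasing, so $y\le Y(l_0)\le y'$. Hence
\begin{equation}\label{eq:order}
\xi(s,y)\le\xi(s',y').
\end{equation}

\begin{lemma}\label{lem:cut}
Suppose that $M_0(\widetilde Y)=M_0(Y)$, that $\{D<0\}$ is an interval, and that $\Delta\ne0$. Let $F(\xi)k_t$ be integrable.
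\begin{enumerate}
\item Let $F$ be strictly increasing. Then $\int F(\xi)\,d\Delta<0$ if $\{D>0\}$ lies to the left of $\{D<0\}$, and $\int F(\xi)\,d\Delta>0$ if it lies to the right.
\item If $M_1(\widetilde Y)=M_1(Y)$ and $F$ is convex, then $\int F(\xi)\,d\Delta\ge0$. The inequality is strict if $F$ is strictly convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_1-\Delta_2+\Delta_3$, where the positive measures $\Delta_1,\Delta_2,\Delta_3$ correspond to losses to the left of, inside, and to the right of $\{D<0\}$. Since $\Delta$ is non-zero and has total mass zero, $\Delta_2\neq0$. By \eqref{eq:order}, the values of $\xi$ on the three parts are ordered, and $\xi$ has no atoms under any of them.

If $\Delta_3=0$, then $\Delta_1$ and $\Delta_2$ have equal masses, and so $\int F(\xi)\,d\Delta<0$ for strictly increasing $F$. The case $\Delta_1=0$ is symmetric. This proves the first part.

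In the second part, the same observation with $F=\id$ shows that $\Delta_1$ and $\Delta_3$ are both non-zero. Let $\alpha<\beta$ be the infimum and supremum of $\xi$ on the middle part. They lie between values taken by $\xi$ on the outer parts, and hence in the domain of $F$. Let $P$ be the affine function that agrees with $F$ at $\alpha$ and $\beta$. Then $F-P\le0$ on $[\alpha,\beta]$, and $F-P\ge0$ elsewhere. The two moment conditions give
\[
\int F(\xi)\,d\Delta=\int(F-P)(\xi)\,d\Delta\ge0 .
\]
If $F$ is strictly convex, then $F-P$ vanishes only at $\alpha$ and $\beta$, and the inequality is strict.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:dom}:}

Let $Y$ be the outlay of $(I,p)$, and let $Y_{d,c}$ be that of $(J_{d,c},p)$. The outlay $Y_{d,c}$ is non-decreasing in $d$ and non-increasing in $c$. The difference $D=Y_{d,c}-Y=I-J_{d,c}$ vanishes at $0$. It is non-decreasing up to $d$, non-increasing from $d$ to $d+c$, and non-decreasing afterwards. Hence $\{D<0\}$ is always an interval.

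Since $Y_{0,\Lb}\le Y\le Y_{\Lb,\Lb}$, there is a $d^*$ with $M_0(Y_{d^*,\Lb})=M_0(Y)$. For each $d\in[0,d^*]$,
\[
M_0(Y_{d,\Lb})\le M_0(Y)\le M_0(Y_{d,0}),
\]
so some $c(d)$ satisfies $M_0(Y_{d,c(d)})=M_0(Y)$. Take $c(d^*)=\Lb$. Two choices of $c(d)$ give nested regions of equal measure, and therefore the same value of $M_1$. The function $m(d):=M_1(Y_{d,c(d)})$ is thus well defined. Its graph is compact, so it is continuous.

At $d=0$, the set $\{D>0\}$ lies to the right of $\{D<0\}$. At $d=d^*$, it lies to the left. Lemma \ref{lem:cut}(1) gives $m(0)\ge M_1(Y)\ge m(d^*)$. Consequently, some layer $J=J_{d,c(d)}$ matches both $M_0$ and $M_1$.

The premium is unchanged, so \eqref{eq:U} and \eqref{eq:pi} give
\[
U_{t'}(J,p)-U_{t'}(I,p)=-\int\frac{k_{t'}}{k_t}\,d\Delta,\qquad
\E[I(L_t)]-\E[J(L_t)]=\int\frac{h_t}{k_t}\,d\Delta .
\]
The first quantity is zero for $t'=t$. By Assumption \ref{ass} and Lemma \ref{lem:cut}(2), it is non-positive for every $t'$, and the second quantity is positive unless $\Delta=0$. If $\Delta=0$, then $I$ is a layer. \qed

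\subsection*{Proof of Corollary \ref{cor:menu}:}

Consider the pairs $(d,c)$ for which $J_{d,c}$ satisfies conclusions 1 and 2 of Theorem \ref{thm:dom}. They form a non-empty correspondence of $(t,I,p)$ with a compact graph. By the measurable maximum theorem, it has a Borel selection that minimizes $\E[J_{d,c}(L_t)]$. This selection also satisfies conclusion 3. Apply it to each $(t,I_t,p_t)$. For all $t,t'$,
\[
U_{t'}(J_t,p_t)\le U_{t'}(I_t,p_t)\le U_{t'}(I_{t'},p_{t'})=U_{t'}(J_{t'},p_{t'}).
\]
The new menu is therefore IC. Utilities are unchanged, so IR is preserved. \qed

\subsection*{Proof of Theorem \ref{thm:nec}:}

Statement 1 implies statement 2 by Remark \ref{rem:weak}. For the converse, fix an interior type $t=(r,\theta)$, a premium $p\in[0,\Lb]$, and points $0<x_1<x_2<x_3<\Lb$. Take $c>0$ with $x_3+c\le\Lb$, and let $J=J_{x_2,c}$. At the losses
\[
l_1=x_1,\qquad l_2=x_2+c/2,\qquad l_3=x_3+c,
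\]
this layer pays $0$, $c/2$ and $c$, and it leaves the retentions $x_1$, $x_2$ and $x_3$. For small $\varepsilon>0$, linear interpolation gives an $I\in\cI$ that pays $\varepsilon$, $c/2-\varepsilon$ and $c+\varepsilon$ at these losses.

Let the severity take the value $l_i$ with probability $w_i>0$. Let $Y$ and $\widetilde Y$ be the outlays of $(I,p)$ and $(J,p)$. The $y$-marginal of $\Delta$ then has density
\[
r\,a_\theta\,(w_1\mathbf 1_{E_1}-w_2\mathbf 1_{E_2}+w_3\mathbf 1_{E_3}),
\]
where $E_i$ is an interval of length $\varepsilon$ with an endpoint at $p+x_i$. Denote the $a_\theta$-weighted average of a function $F$ over $E_i$ by $\bar F_i$, and write $\xi=\xi_\theta$. Choose the $w_i$ so that the masses of the three parts of $\Delta$ are proportional to $\bar\xi_3-\bar\xi_2$, $\bar\xi_3-\bar\xi_1$ and $\bar\xi_2-\bar\xi_1$. Then $J$ and $I$ have the same $M_0$ and $M_1$.

The menu that gives $(I,p)$ to everyone is IC. Let $(J',p')$ be the contract of type $t$ in the menu provided by statement 2. The function
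\[
(r',\theta')\longmapsto U_{(r',\theta')}(J',p')-U_{(r',\theta')}(I,p)
\]
is non-positive on $T$ and vanishes at $t$. It is affine in $r'$, so at $\theta'=\theta$ it vanishes for all real $r'$. Taking $r'=0$ gives $p'=p$. Its value and its $\theta'$-derivative at $t$ now show that $J'$ and $I$ have the same $M_0$ and $M_1$.

The difference of two layers changes sign at most once, because it is zero up to the smaller deductible and is monotone on each of two further intervals. By Lemma \ref{lem:cut}(1), $J'$ and $J$ therefore agree at $l_1,l_2,l_3$. The incentive inequalities and the profit inequality become
\[
(\bar\xi_3-\bar\xi_2)\bar F_1-(\bar\xi_3-\bar\xi_1)\bar F_2+(\bar\xi_2-\bar\xi_1)\bar F_3\ge0
\]
for $F=a_{\theta'}/a_\theta$ and for $F=1/a_\theta$. Letting $\varepsilon\to0$ shows that $F$ is convex in $\xi_\theta$ on $(p,p+\Lb)$. These intervals cover $(0,2\Lb)$, and convexity is a local property. Boundary values of $\theta$ follow by continuity. \qed

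\subsection*{Proof of Proposition \ref{prop:one}:}

In each case, it suffices to prove Theorem \ref{thm:dom} for IR contracts with the smaller class of replacements, reading conclusion 3 as a gain in profit. The proof of Corollary \ref{cor:menu} then applies.

For the first part, use the pure deductible $J_{d^*,\Lb}$ from the proof of Theorem \ref{thm:dom}. All types are indifferent to the change, because the ratios $k_{t'}/k_t$ are constant. Lemma \ref{lem:cut}(1), applied to $-h_t/k_t$, shows that profit rises unless $\Delta=0$.

For the second part, $r_{t'}=1$ for all $t'$, so \eqref{eq:U} and \eqref{eq:pi} depend on a contract only through $B(Y)$. Let $e$ be the constant outlay with the same $M_0$ as $Y$. Then $p\le e$, and IR gives $e\le\Lb$. For $q\in[p,e]$, consider the pure-limit outlay $\widetilde Y(l)=q+(l-c)_+$. As before, some $c(q)$ matches $M_0$, we may take $c(e)=\Lb$, and the resulting value of $M_1$ is continuous in $q$.

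The difference $D=q-p+I-J_{0,c}$ is first non-increasing and then non-decreasing. At $q=p$, the set $\{D>0\}$ lies to the right of $\{D<0\}$. At $q=e$, it lies to the left. Some $q$ therefore matches $M_1$ as well, and Lemma \ref{lem:cut}(2) completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:main}:}

The closed sets $K\subseteq\cC$ that contain $(0,0)$ form a compact space under the Hausdorff metric. Let $\Pi(K,t)$ be the maximum of $\pi_t$ over the maximizers of $U_t$ in $K$. By Berge's theorem, $\Pi$ is upper semicontinuous, and it is bounded. By Fatou's lemma, $K\mapsto\int\Pi(K,t)\,\mu(dt)$ is upper semicontinuous, so it attains its maximum. A Borel selection turns a maximizer into an IR and IC menu with this profit. Conversely, an IR and IC menu earns no more than the value of the closure of its range, with $(0,0)$ added. Hence a solution exists.

If a solution assigned non-layers to a set of positive measure, Corollary \ref{cor:menu} would give a feasible menu with a strictly higher profit. This proves the second claim.

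Under DU, both $U_t$ and $\pi_t$ are affine in $(I,p)$. The average of two solutions $(I_t,p_t)$ and $(I_t',p_t')$ is therefore a solution, and it consists almost everywhere of layers. With continuous severity, the average of two distinct layers has slope $1/2$ on an interval and is not a layer. Thus $I_t=I_t'$ on a set $T_0$ of full measure.

On $T_0$, the contracts $(I_t,\max\{p_t,p_t'\})$ satisfy IR and IC. Indeed, each constraint is obtained by taking the minimum of both sides of the corresponding constraints for the two solutions. The closure of this set of contracts, with $(0,0)$ added, would earn more than the optimal profit unless $p_t=p_t'$ almost everywhere. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}:}

In the power market, let $Q(l):=1-\ell^{-1}(l)$ and $v_t(l):=(rQ(l))^\gamma$. From now on a prime on an indemnity or a retention denotes its slope. Then
\[
U_t(I,p)-U_t(0,0)=\int v_tI'\,dl-p,\qquad \pi_t(I,p)=p-\int rQI'\,dl .
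\]

\begin{lemma}\label{lem:two}
Let $\mu_0$ put masses $f_1,f_2>0$ on types $t_1,t_2$, with $v_2>v_1$ on $[0,\Lb)$. Suppose that $\psi:=v_1-f_1r_1Q-f_2v_2$ is non-zero almost everywhere and takes both signs. Define
\[
I_1'=\mathbf 1_{\{\psi>0\}},\qquad p_1=\int v_1I_1',\qquad I_2=\id,\qquad p_2=p_1+\int v_2(1-I_1').
\]
If $\mu_n\to\mu_0$ weakly on a compact $T$, then the law of $(t,I_t,p_t)$ under $\mu_n$ and its optimal menu converges weakly to $\sum_i f_i\delta_{(t_i,I_i,p_i)}$. In particular, this menu is optimal for $\mu_0$.
\end{lemma}

\begin{proof}
Consider any pair of contracts, with slopes $q_1$ and $q_2$, that satisfies IR for $t_1$ and IC for $t_2$. These two constraints bound its profit under $\mu_0$ by
\[
\int\psi\,q_1+f_2\int(v_2-r_2Q)\,q_2 .
\]
Since $v_2>r_2Q$ on $[0,\Lb)$, the largest value $V$ of this bound is earned by the stated pair and by no other.

The remaining two constraints hold strictly for that pair, because $v_2>v_1$. Lowering $p_1$ by a small $\varepsilon$ and $p_2$ by $2\varepsilon$ makes all constraints strict. All types near $t_i$ then choose contract $i$. Hence the lower limit of the optimal profits under $\mu_n$ is at least $V$.

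Let $\Lambda$ be a limit point of the laws in the statement. Its type marginal is $\mu_0$, and its expected profit is at least $V$. The IR and IC inequalities are closed conditions, so they hold almost surely under $\Lambda\otimes\Lambda$. Draw contracts for $t_1$ and $t_2$ independently from their conditional laws under $\Lambda$. Almost surely, the pair is feasible and earns at most $V$. It is therefore almost surely the stated pair.
\end{proof}

The map $\xi=-\log Q(l)$ sends $[d,d+c]$ onto an interval $[\xi_0-\eta,\xi_0+\eta]$. For small $\alpha>0$, set $\gamma_1=1-\alpha$, $\gamma_2=1-2\alpha$, $r_2=1/2$, and
\[
f_1=\frac{e^{\alpha\xi_0}\,r_1^{-\alpha}}{2\cosh(\alpha\eta)},\qquad
f_2=\frac{e^{-\alpha\xi_0}\,r_1^{1-\alpha}\,r_2^{2\alpha-1}}{2\cosh(\alpha\eta)} .
\]
At $r_1=1/4$, the sum $f_1+f_2$ tends to $3/4$ as $\alpha\to0$. For fixed $\alpha$, it tends to infinity as $r_1\to0$. So for small $\alpha$, some $r_1\in(0,1/4)$ gives $f_1+f_2=1$. We have $v_2>v_1$, and
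\[
\frac{\psi}{v_1}=1-\frac{\cosh(\alpha(\xi-\xi_0))}{\cosh(\alpha\eta)},
\]
which is positive exactly on $(d,d+c)$. Lemma \ref{lem:two} gives the first claim.

The pure deductibles and pure limits form a closed subset of $\cI$ that does not contain $J_{d,c}$. The second claim follows from Lemma \ref{lem:two} and Theorem \ref{thm:main}. \qed

\subsection*{Proof of Theorem \ref{thm:sep}:}

In each model $k_t=b\,K(\kappa,s)$, with $(b,\kappa,K)$ respectively equal to
\begin{gather*}
\big((1-\theta)r^{1-\theta},\ \theta,\ (1-s)^{-\kappa}\big),\qquad
\big(r(1+\theta),\ \theta r,\ (1+\kappa(1-s))^{-2}\big),\\
\big(\theta r/(1-e^{-\theta}),\ \theta r,\ e^{-\kappa(1-s)}\big).
\end{gather*}
The map $(r,\theta)\mapsto(b,\kappa)$ is a diffeomorphism onto its image. Put $x_I(\kappa):=\int_0^1I(\ell(s))K(\kappa,s)\,ds$. This function is real analytic on an interval containing $0$ and all relevant values of $\kappa$. The consumer's gain from $(I,p)$ is $b\,x_I(\kappa)-p$, and the insurer's cost is $r\,x_I(0)$.

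An optimal menu exists, so it suffices to show that no finite menu is optimal. Suppose that one is. Keep only the null contract and the non-null contracts $(I_i,p_i)$ that are bought with positive probability. Write $x_i=x_{I_i}$, $G_i=b\,x_i(\kappa)-p_i$ and $G=\max_iG_i$. Since $G_i=\int\varphi_\theta(rQ)I_i'\,dl-p_i$, with $Q=1-\ell^{-1}$, each $G_i$ has continuous positive partial derivatives in $r$ and $\theta$ on $T$.

\emph{Step 1: $G$ has a zero in the interior of $T$.} Full insurance priced just below the valuation of the highest corner of $T$ earns a positive profit. So some non-null contract is bought. As $\{G=0\}$ is a null set, $G>0$ somewhere.

Suppose that $G\ge0$ at the lowest corner. Then $G$ grows at least linearly away from that corner. As in Armstrong (1996), raising all the $p_i$ by $\varepsilon$ loses a mass $O(\varepsilon^2)$ of consumers and gains $\varepsilon$ on the others. This contradicts optimality. Thus $G$ takes both signs, and every $p_i$ is positive.

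\emph{Step 2: at some such zero, only one $G_i$ vanishes.} The zero set of $G$ is the graph of the continuous function $b^*(\kappa)=\min_ip_i/x_i(\kappa)$. By Step 1, this graph is interior to $T$ over an open interval of values of $\kappa$.

Suppose that $p_i/x_i\equiv p_j/x_j$ for some $i\neq j$. Then $G_j=(p_j/p_i)G_i$. If the premia differ, the cheaper contract is bought with probability zero, which was excluded. If they agree, then $x_i\equiv x_j$, including at $\kappa=0$, and we may merge the two contracts. After merging, analyticity shows that ties occur only at isolated values of $\kappa$.

Choose an interior point $t_0=(b^*(\kappa_0),\kappa_0)$ at which the minimizer $i$ is unique. Denote its accident probability by $r_0$, and write $(I,p,x)$ for $(I_i,p_i,x_i)$. Near $t_0$, the consumer's gain from the menu is $\max\{0,G_i\}$.

\emph{Step 3: one additional layer raises profit.} Let $J$ be the layer constructed in the proof of Theorem \ref{thm:dom} for the type $t_0$ and the contract $(I/2,p/2)$. Put $\delta(\kappa):=x(\kappa)/2-x_J(\kappa)$. Then $\delta(\kappa_0)=0$. The indemnity $I/2$ is not a layer, and the ratios in Example \ref{ex:families} are strictly convex when $\kappa\ne\kappa_0$. By Lemma \ref{lem:cut}(2), $\delta>0$ at every other value of $\kappa$ in $T$, and $\delta(0)>0$.

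Add the contract $(J,p/2-\varepsilon)$ to the menu. It yields the gain $G_i/2-b\,\delta(\kappa)+\varepsilon$. It is therefore strictly preferred to the existing contracts only on
\[
N_\varepsilon:=\big\{|G_i|/2+b\,\delta(\kappa)<\varepsilon\big\}.
\]
By compactness, $N_\varepsilon$ shrinks to $t_0$ as $\varepsilon\to0$. For small $\varepsilon$, all types in $N_\varepsilon$ switch to the new contract.

For fixed $\kappa$, the section of $N_\varepsilon$ is empty or is an interval around $b=p/x(\kappa)$. The lengths of its right and left parts are in the ratio $(x/2-\delta):(x/2+\delta)$, which tends to one uniformly. The density of $(b,\kappa)$ is continuous and positive at $t_0$. So in the limit, half of those who switch previously bought $(I,p)$, and half bought nothing. The average change in profit on $N_\varepsilon$ tends to
\[
\big(p/2-r_0\,x_J(0)\big)-\tfrac12\big(p-r_0\,x(0)\big)=r_0\,\delta(0)>0 .
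\]
Since $\mu(N_\varepsilon)>0$, this contradicts optimality. \qed

\subsection*{Proof of Proposition \ref{prop:top}:}

1. Concavity of $u_t$ and the inequality $\varphi_t\ge\id$ give $0\le\rho\le e$. The claim is thus trivial for $\varepsilon\ge e^*$. Otherwise, add full insurance at the premium $e^*-\varepsilon$, and let the types with $e(t)>e^*-\varepsilon$ switch to it. The resulting menu is IR and IC. The profit from a type that switches changes by
\[
e^*-\varepsilon-e(t)+\rho(t)\ge\rho(t)-\varepsilon\qquad\mu\text{-almost everywhere}.
\]
Optimality requires the expected change to be non-positive.

\smallskip\noindent
2. Take $t_1=(1/4,1/2)$, $t_2=(49/64,1/2)$ and $f_1=f_2=1/2$ in Lemma \ref{lem:two}. Then $\psi=\sqrt Q\,(1-2\sqrt Q)/16$. So $I_1$ is the pure deductible $d$ with $Q(d)=1/4$, and $p_2=p_1+\int_0^dv_2$.

Here $W(t)=\int v_t$. Take $\gamma_3$ slightly below $1/2$, and choose $r_3$ so that $W(t_3)=W(t_2)$. The ratio $v_3/v_2$ is strictly increasing, so $\int_0^dv_3<\int_0^dv_2$. After a small increase in $r_3$, we have
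\[
W(t_3)>W(t_2)>W(t_1),\qquad \delta:=\int_0^d(v_2-v_3)>0 .
\]
Let $T$ be a union of three small closed discs that contain the three types, chosen so that $t_3$ is the unique maximizer of $W$ on $T$. Let $\mu_n\to\mu_0$ have continuous positive densities on $T$.

Under the optimal menu for $\mu_n$, the outlay $e_n(t)$ is the minimum of $p+\int v_tR'$ over the menu. The functions $e_n$ are therefore equicontinuous. Lemma \ref{lem:two} gives
\[
e_n(t_2)\to p_2,\qquad \limsup_ne_n(t_3)\le p_1+\int_0^dv_3=p_2-\delta .
\]
For large $n$ and all $t$ near $t_3$, it follows that $e_n(t)\le e_n(t_2)-\delta/2$. On the other hand, IC for $t_2$ gives
\[
e_n(t_2)\le p_t+R_t(\Lb)\le e_n(t)+R_t(\Lb).
\]
Hence $R_t(\Lb)\ge\delta/2$. \qed

\subsection*{Proof of Theorem \ref{thm:n}:}

We use the extended total positivity of the exponential kernel (Karlin and Studden, 1966, Chapter I). Let $\kappa_1\le\dots\le\kappa_N$, and put $e_i(\zeta)=\zeta^{a_i}e^{\kappa_i\zeta}$, where $a_i$ is the number of earlier occurrences of $\kappa_i$. Then $\det(e_i(\zeta_j))>0$ whenever $\zeta_1<\dots<\zeta_N$. As a function of its last node, this determinant is thus a combination of the $e_i$ that changes sign exactly at the other $N-1$ nodes and is positive to their right.

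Let $e_1,\dots,e_{2n}$ be the functions obtained by listing each atom of $\nu_t$ twice. Fix $p$, and define
\[
\Phi(I):=\Big(\int_{B(Y)}e_i(\xi)\,ds\,dy\Big)_{i\le2n}.
\]
For two indemnities $I\neq J$, let $\Lambda$ be the difference of the Lebesgue measures on their regions, that of $J$ minus that of $I$. By \eqref{eq:order}, the image of $\Lambda$ under $\xi$ has the same sign pattern as $I-J$. If there are $m\le2n-1$ sign changes, some combination of $e_1,\dots,e_{m+1}$ has this pattern too, and so it has a positive integral. Therefore
\begin{equation}\label{eq:inj}
\text{if $\Phi(I)=\Phi(J)$ and $I-J$ has at most $2n-1$ sign changes, then $I=J$.}
\end{equation}
A function that starts at zero and is monotone on each of $m+1$ consecutive intervals has at most $m$ sign changes.

Let $\mathcal B$ be the set of indemnities with slopes in $\{0,1\}$ and at most $2n-1$ switches. These are $n$-layers, so we may assume that $I\notin\mathcal B$. By \eqref{eq:inj}, $\Phi(\cI\setminus\mathcal B)$ is disjoint from $\Phi(\mathcal B)$.

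Identify the simplex $\Sigma=\{0\le l_1\le\dots\le l_{2n}\le\Lb\}$ with the indemnities that have slope one exactly on the intervals $(l_{2i-1},l_{2i})$. Its boundary lies in $\mathcal B$. The difference of two elements of $\Sigma$ vanishes up to the smaller first breakpoint and is monotone on each of $2n$ further intervals. By \eqref{eq:inj}, $\Phi$ is injective on the interior $\Sigma^\circ$. By invariance of domain, $\Phi(\Sigma^\circ)$ is open in $\mathbb R^{2n}$.

The set of $I\in\cI\setminus\mathcal B$ with $\Phi(I)\in\Phi(\Sigma^\circ)$ is thus non-empty and relatively open. It is also relatively closed, because $\Phi(\Sigma^\circ)$ can be replaced in its definition by the compact set $\Phi(\Sigma)$. Now $\cI\setminus\mathcal B$ is star-shaped about $\id/2$, and hence connected. So every $I\notin\mathcal B$ has $\Phi(I)=\Phi(J)$ for some $J\in\Sigma^\circ$.

If $I\ne J$, then \eqref{eq:inj} shows that $I-J$ has exactly $2n$ sign changes. It is non-decreasing on the last of its $2n+1$ intervals of monotonicity, so its last sign is positive. Let $\kappa$ not be an atom of $\nu_t$. Form the determinant of $e_1,\dots,e_{2n}$ and $e^{\kappa\zeta}$, with its first $2n$ nodes at the sign changes of the image of $\Lambda$. Moving the row of $e^{\kappa\zeta}$ to the last position passes an even number of rows. The determinant therefore equals $Ce^{\kappa\zeta}$ plus a combination of the $e_i$, with $C>0$, and it has the sign pattern of the image of $\Lambda$. Integrating gives
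\[
\int e^{\kappa\xi}\,d\Lambda>0 .
\]
At the atoms of $\nu_t$, this integral is zero. Integration against $\nu_t$ and $\nu_{t'}$ gives conclusions 1 and 2. The case $\kappa=0$ gives the inequality for expected indemnities. \qed

\subsection*{Proof of Corollaries \ref{cor:comp} and \ref{cor:po}:}

Replacing the menu of insurer $j$ as in Corollary \ref{cor:menu} changes neither its premia nor $\mathbf U$, and hence changes no market share. It weakly lowers the cost of every type, and strictly lowers that of every type whose indemnity was not a layer. So a best response sells layers almost everywhere, and any profitable deviation can be replaced by a profitable deviation to layers. This proves Corollary \ref{cor:comp}.

The same replacement leaves every consumer's utility unchanged. It strictly raises the monopolist's profit if non-layers are sold with positive probability. This proves Corollary \ref{cor:po}. \qed

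\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andraos, M. and M. Ghossoub (2026). Implementability in insurance markets with adverse selection. arXiv:2609.31959.

Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica} 64, 51--75.

Arrow, K. J. (1963). Uncertainty and the welfare economics of medical care. \emph{American Economic Review} 53, 941--973.

Boonen, T. J. and Y. Zhang (2021). Optimal reinsurance design with distortion risk measures and asymmetric information. \emph{ASTIN Bulletin} 51, 607--629.

Chade, H., V. Marone, A. Starc and J. Swinkels (2022). Multidimensional screening and menu design in health insurance markets. NBER working paper.

Chade, H. and E. Schlee (2012). Optimal insurance with adverse selection. \emph{Theoretical Economics} 7, 571--607.

Cheung, K. C., S. C. P. Yam, F. L. Yuen and Y. Zhang (2026). Risk-minimizing reinsurance with adverse selection. arXiv:2504.17468, September 2026 version.

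Chi, Y. and K. S. Tan (2013). Optimal reinsurance with general premium principles. \emph{Insurance: Mathematics and Economics} 52, 180--189.

Cohen, A. and L. Einav (2007). Estimating risk preferences from deductible choice. \emph{American Economic Review} 97, 745--788.

Farinha Luz, V., P. Gottardi and H. Moreira (2023). Risk classification in insurance markets with risk and preference heterogeneity. \emph{Review of Economic Studies} 90.

Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2023). Optimal insurance: Dual utility, random losses, and adverse selection. \emph{American Economic Review} 113, 2581--2614.

Ghossoub, M., B. Li and B. Shi (2025). Optimal insurance in a monopoly: Dual utilities with hidden risk attitudes. arXiv:2504.01095.

Han, X. and B. Li (2026). Optimal insurance menu design under the expected-value premium principle. arXiv:2604.15881.

Huberman, G., D. Mayers and C. W. Smith (1983). Optimal insurance policy indemnity schedules. \emph{Bell Journal of Economics} 14, 415--426.

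Karlin, S. and A. Novikoff (1963). Generalized convex inequalities. \emph{Pacific Journal of Mathematics} 13, 1251--1279.

Karlin, S. and W. J. Studden (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.

Landsberger, M. and I. Meilijson (1999). A general model of insurance under adverse selection. \emph{Economic Theory} 14, 331--352.

Raviv, A. (1979). The design of an optimal insurance policy. \emph{American Economic Review} 69, 84--96.

Rothschild, M. and J. Stiglitz (1976). Equilibrium in competitive insurance markets: An essay on the economics of imperfect information. \emph{Quarterly Journal of Economics} 90, 629--649.

Stiglitz, J. (1977). Monopoly, non-linear pricing and imperfect information: The insurance market. \emph{Review of Economic Studies} 44, 407--430.

Yaari, M. E. (1987). The dual theory of choice under risk. \emph{Econometrica} 55, 95--115.

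Young, V. R. and M. J. Browne (1997). Explaining insurance policy provisions via adverse selection. \emph{Geneva Papers on Risk and Insurance Theory} 22, 121--134.
\endgroup

\end{document}
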